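\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\Box$\par\medskip}
\newcommand{\iv}{^{-1}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\R}{{\mathcal R}}

\begin{document}
\title{Undistorted embeddings of relatively free groups\\ by two HNN extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Higman \cite{Hi} proved that a finitely generated group lies in a finitely presented group exactly when it has a recursive presentation. Ol'shanskii \cite{Ol} showed that the subgroup can be made undistorted. Birget, Ol'shanskii, Rips and Sapir \cite{BORS} also bounded the Dehn function of the larger group in terms of the non-deterministic time complexity $T(n)$ of the word problem. Wagner lowered their bound to $n^4+T(n)^{2+\epsilon}$ for superadditive $T$ \cite{W2}, and to $n^2$ for free Burnside groups of large odd exponent \cite{W1}. These refinements simulate a machine in a group and depend on a long analysis of van Kampen diagrams.

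For relatively free groups, Ol'shanskii and Sapir \cite{OS} found a machine small enough for the relations to be listed. Their argument still needs hubs, discs and seventeen kinds of annuli, and it refers to \cite{Ol,BORS} for the distortion and for the last step of the area estimate. A short explicit embedding of free Burnside groups appears in Ivanov \cite[Lemma 1]{Iv}, but that lemma does not address lengths or areas.

Here we give a short algebraic proof of the main theorem of \cite{OS}, with a different presentation and a smaller isoperimetric function. It uses no machines and no diagrams. The only results taken from outside are Britton's lemma and the solution of the word problem in right-angled Coxeter groups.

We need a few definitions. Put $x^y=y\iv xy$ and $[x,y]=x\iv x^y$. Words need not be reduced, $|w|$ is the number of letters in $w$, and $\equiv$ is letter-by-letter equality. Fix a presentation with finitely many generators. A word equal to $1$ in the group is freely equal to a product of conjugates of relators $r_1^{\pm1},\dots,r_j^{\pm1}$. Its {\em area} is the least possible $j$, and its {\em mass} is the least possible $\sum|r_i|^2$. The {\em cost} of an equality $w=w'$ is the area of $w\iv w'$. The largest area and the largest mass of such words of length at most $n$ are the {\em Dehn function} and the {\em mass function}. An {\em isoperimetric function} is an upper bound for the Dehn function. As usual, a bound $C\varphi(Cn)+Cn+C$ with $C$ constant is not distinguished from $\varphi(n)$. A finitely generated subgroup $G$ of $H$ is {\em undistorted}, or {\em quasi-isometrically embedded}, if the word lengths satisfy $|x|_G\le C|x|_H$ for all $x\in G$.

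Let $\V$ be the variety defined by a law $v(x_1,\dots,x_k)=1$, and let $F_m(\V)$ be its free group of rank $m$. We assume that $v$ is not freely trivial, since otherwise $F_m(\V)$ is free and can serve as its own overgroup. As in \cite{OS}, a non-decreasing function $f$ is a {\em verbal isoperimetric function} if every law $w$ of $\V$, in any number of variables, is freely equal to a product
\begin{equation}\label{verbal}
\prod_i w_i\,v(X_{i1},\dots,X_{ik})^{\pm1}w_i\iv
\qquad\text{with}\qquad \sum_{i,j}|X_{ij}|\le f(|w|).
\end{equation}

\begin{theorem}\label{th1}
The group $F_m(\V)$ is an undistorted subgroup of the group $H(v,m)$ given by the explicit finite presentation \eqref{r1}--\eqref{r4}. If $f$ is a verbal isoperimetric function for $v$, then $n^6+nf(n)^2$ is an isoperimetric function of $H(v,m)$. In particular, so is $n^2f(n^2)^2$.
\end{theorem}

The same argument gives the second theorem of \cite{OS}, with $n^6$ in place of $n^{10}$. (An overgroup with quadratic Dehn function is known in this case \cite{CT}.)

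\begin{theorem}\label{th2}
For $q\ne0$ the group $BS_{q,1}=\langle a_1,a_2\mid a_1^{a_2}=a_1^q\rangle$ is an undistorted subgroup of an explicit finitely presented group with isoperimetric function $n^6$.
\end{theorem}

The proof has three steps. First we write each value of $v$ as a word $u$ whose syllables are in different alphabets, and observe that these words are singled out by one double coset in a direct product of free groups. Next we build a group $S$ in which this double coset decides whether two involutions commute. The resulting commutation relations map onto the values of $v$. Finally we apply Higman's rope trick twice, to embed first $S$ and then $F_m(\V)$ into finitely presented groups.

The ingredients have the following sources. The rope trick is from \cite{Hi}; see \cite[Lemma IV.7.6]{LS}. Forms of it are used in \cite{BORS,OS,Iv}, and Leary \cite{Le} combines it with groups of Bestvina--Brady type, whose relators \cite{DL} resemble \eqref{four} below. Separating the syllables of a value of $v$ follows \cite{OS}, where state letters do this job. Mass is a special case of a notion in \cite{W2}. The group $S$ is a graph-wreath product \cite{KM}, and the role of double cosets in presenting such groups is explained in \cite{Co}. The group $D$ of Section 5 is a fibre product as in Mihailova \cite{Mi}; the distortion of fibre products is studied in \cite{OS2}. What we add is the double coset description of the values of $v$ and the way these tools are combined to control lengths and areas.

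\medskip
{\bf Remark.} Some change of presentation is necessary. Take $v=[x_1,x_2]$ in the arXiv version of \cite{OS}. Relations (2.1), (2.4) and (2.11)--(2.14) of that paper provide letters $a,b,q,r,d$, where $b$ is a basis element of $F_m(\V)=\mathbb Z^m$, such that
$$q^r=aq,\quad a^r=a,\quad a^d=ab,\quad q^d=q,\quad [b,a]=[b,q]=1.$$
Then $r^{-n}q^nr^n=(a^nq)^n$, and so $[r^{-n}q^nr^n,d]=b^{n^2}$. Thus that copy of $\mathbb Z^m$ is distorted. By Theorem \ref{th1}, the existence of an explicit embedding with the stated properties is not affected.

\section{Defining relations}

Let $F$ be the free group on $a_1,\dots,a_m$. Write $v\equiv y_1\cdots y_\ell$, where each $y_s$ is one of the letters $x_i^{\pm1}$. Appending factors $x_ix_i\iv$ changes neither $\V$ nor $f$, so we may assume that every variable occurs with both signs. For a $k$-tuple $X$ of reduced words in $F$, let $y_s(X)$ be the result of substituting $X$ into $y_s$. Put $v(X)\equiv y_1(X)\cdots y_\ell(X)$, with no cancellations made. Then
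\begin{equation}\label{G}
G=F_m(\V)=\langle a_1,\dots,a_m\mid v(X),\ X\in F^k\rangle .
\end{equation}

{\bf 2.A. A double coset.} Let $L=L_1*\dots*L_\ell$ be a free product of copies of $F$, and let $\pi\colon L\to F$ identify each $L_s$ with $F$. The symbol $c$ will always range over the $\ell m$ basis letters of $L$. Let $\Lambda(X)\equiv u_1\cdots u_\ell$, where $u_s$ is the copy of $y_s(X)$ in $L_s$, and put
$$R=\{\Lambda(X): X\in F^k\}\subset L.$$
Note that $1\in R$, and that $\pi$ takes $\Lambda(X)$ to $v(X)$ letter by letter.

Let $I$ be the set of pairs $i<j$ with $y_i\equiv y_j\iv$. For $(i,j)\in I$ let $\pi_{ij}\colon L\to F$ agree with $\pi$ on $L_i$ and $L_j$ and kill the other free factors. Define a direct product of free groups $Q$ and a homomorphism $\psi\colon L\to Q$ by
$$Q=L^{\ell-1}\times F^{I},\qquad
\psi(u)=\big(u,\dots,u,\ (\pi_{ij}(u))_{(i,j)\in I}\big).$$
In the $s$-th factor of $L^{\ell-1}$ take the subgroups $A_s=L_1*\dots*L_s$ and $B_s=L_{s+1}*\dots*L_\ell$. Put $A=\prod A_s\le Q$ and $B=\prod B_s\le Q$.

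Finally let $\Gamma=L\times Q$. As a subgroup of $\Gamma$, $L$ always means this new first factor. The {\em letters of} $\Gamma$ are the basis letters of all its $\ell+|I|$ free direct factors. Thus $A$, $L$ and $B$ are generated by three disjoint sets of letters. For each $c$ fix a word $\hat c$ representing $(c,\psi(c))\in\Gamma$. For a word $u$ in $L$, let $\hat u$ be the result of replacing each $c$ by $\hat c$. It represents $(u,\psi(u))$.

\begin{lm}\label{coset}
For $u\in L$ we have $\hat u\in ALB$ if and only if $u\in R$.
\end{lm}

\begin{pf}
Since $ALB=L\times AB$, the condition $\hat u\in ALB$ says that $u\in A_sB_s$ for all $s$ and $\pi_{ij}(u)=1$ for all $(i,j)\in I$. The first part means that in the reduced form of $u$ no letter of $L_j$ precedes a letter of $L_i$ with $i<j$. That is, $u=u_1\cdots u_\ell$ with $u_s\in L_s$. The second part then means that $\pi(u_i)=\pi(u_j)\iv$ whenever $y_i\equiv y_j\iv$. As every variable occurs with both signs, this also forces $\pi(u_i)=\pi(u_j)$ whenever $y_i\equiv y_j$. Together these conditions say precisely that $u=\Lambda(X)$ for some $X$.
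\end{pf}

{\bf 2.B. The presentation.} The generators and relations of $H=H(v,m)$ come in four groups. We start with the letters of $\Gamma$ and two letters $g,h$:
\begin{equation}\label{r1}
\begin{gathered}
\text{letters from different direct factors of $\Gamma$ commute},\qquad g^2=h^2=1,\\
\text{$g$ commutes with the letters of $A$, and $h$ with the letters of $B$.}
\end{gathered}
\end{equation}
We add letters $g'$, $h''$, and two letters $c',c''$ for each $c$:
\begin{equation}\label{r2}
\begin{gathered}
(g')^2=(h'')^2=1,\\
\text{letters with one prime commute with letters with two primes.}
\end{gathered}
\end{equation}
We add a letter $e$:
\begin{equation}\label{r3}
\begin{gathered}
\text{the letters in \eqref{r1} commute with the letters in \eqref{r2}},\\
(c'c'')^e=c'c''c,\qquad (g')^e=g'g,\qquad (h'')^e=h''h.
\end{gathered}
\end{equation}
Lastly we add $a_1,\dots,a_m$ and a letter $d$:
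\begin{equation}\label{r4}
\begin{gathered}
\text{each $a_i$ commutes with the letters in \eqref{r1}--\eqref{r3}},\\
\hat c^{\,d}=\hat c\,\pi(c),\qquad
(\hat c^{\,\tau})^d=\hat c^{\,\tau}\quad\text{for }\tau=g,\ h,\ gh.
\end{gathered}
\end{equation}

\section{Lengths and areas in the rope trick}

Relations \eqref{r3} and \eqref{r4} are two instances of one construction. Let $M$ be a group given by a finite presentation with Dehn function $\delta$. Let $N\le M$ be an undistorted subgroup generated by a finite set $Z$ of words. Let $J=\langle Y\mid \R_0\cup\R_1\rangle$ have mass function $\mu$, where $Y$ and $\R_0$ are finite. Let $\phi\colon N\to J$ be a homomorphism that sends each $z\in Z$ to a specified letter of $Y$ or to the empty word. We apply $\phi$ to $Z$-words letter by letter, and assume the following.

\begin{itemize}
\item[$(*)$] For every $r\in\R_1$ there is a $Z$-word $U_r$ of length $O(|r|)$ such that $\phi(U_r)\equiv r$, and $U_r=1$ in $M$ with area $O(|r|^2)$.
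\end{itemize}

Define a finitely presented group $M^*$ by adding to the presentation of $M$ the generators $Y\cup\{d\}$, the relators $\R_0$, the commutators of the letters of $Y$ with the generators of $M$, and the relations $z^d=z\phi(z)$ for $z\in Z$.

\begin{lm}\label{rope}
There is a constant $C$ such that:

{\rm(a)} every $Y$-word trivial in $J$ is trivial in $M^*$, and its area in $M^*$ is at most $C$ times its mass in $J$;

{\rm(b)} the natural map $J\to M^*$ is injective, and its image is undistorted;

{\rm(c)} the Dehn function of $M^*$ is at most $Cn\big(n^2+\delta(Cn)+\mu(Cn)\big)$.
\end{lm}

\begin{pf}
Let $U$ be a $Z$-word. Conjugating each of its letters by $d$ and moving the $Y$-letters to the right, we get
\begin{equation}\label{conj}
U^d=U\phi(U)\quad\text{at cost } O(|U|^2).
\end{equation}
For $U=U_r$, this and two uses of $U_r=1$ give $r=1$ at cost $O(|r|^2)$. This proves (a). Hence adding the relators $\R_1$ does not change $M^*$. So $M^*$ is the HNN extension of $M\times J$ in which $d$ conjugates $N$ to the graph $\{x\phi(x):x\in N\}$. In particular $M\times J$ embeds in $M^*$.

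Choose $\lambda\ge1$ so that every $x\in N$ is represented by a $Z$-word of length at most $\lambda|x|_M$. Fix $n$ and put $\theta=C(n^2+\delta(Cn)+\mu(Cn))$, where $C$ is a large constant independent of $n$. We prove the following by induction on $|w|$.

\smallskip
{\em If a word $w$ with $1\le|w|\le n$ represents an element of $M\times J$, then $w=pb$ at cost at most $(|w|-1)\theta$, where $p$ is a word in the generators of $M$, $b$ is a $Y$-word, $|p|\le|w|$ and $|b|\le\lambda|w|$.}
\smallskip

This is clear if $|w|=1$ or $w\equiv d^{\mp1}d^{\pm1}$. By Britton's lemma \cite[IV.2]{LS}, the letters $d^{\pm1}$ of $w$ pair off like brackets, each pair enclosing an element of the corresponding associated subgroup. So any other $w$ falls under one of three cases.

(1) $w\equiv w_1w_2$, where $w_1,w_2$ are non-empty and represent elements of $M\times J$. By induction $w=p_1b_1p_2b_2$ at cost at most $(|w|-2)\theta$. Interchanging $b_1$ and $p_2$ costs at most $\lambda n^2\le\theta$.

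(2) $w\equiv d\iv w_1d$ with $w_1\in N$. Write $w_1=p_1b_1$ by induction. Then $p_1\in N$, and $b_1=1$ in $J$. Choose a $Z$-word $U$ of length at most $\lambda|p_1|$ equal to $p_1$ in $M$. Then
$$d\iv p_1b_1d=d\iv Ud=U\phi(U)=p_1\phi(U),$$
and we take $p\equiv p_1$, $b\equiv\phi(U)$.

(3) $w\equiv dw_1d\iv$ with $w_1$ in the graph of $\phi$. Again $w_1=p_1b_1$ with $p_1\in N$, and we choose $U$ as before. Now $b_1=\phi(U)$ in $J$, so
$$dp_1b_1d\iv=dU\phi(U)d\iv=U=p_1,$$
and we take $p\equiv p_1$ and $b$ empty.

Each displayed chain uses \eqref{conj} once, two equalities in $M$, and one equality in $J$, all between words of length $O(n)$. By (a) it costs at most $\theta$. The induction is complete.

If $w$ represents $x\in J$, then $b$ represents $x$ too, so $|x|_J\le\lambda|w|$. This proves (b). If $w=1$, then $p=1$ in $M$ and $b=1$ in $J$, and these two equalities together cost at most $\theta$. So $w$ has area at most $n\theta$, which is (c).
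\end{pf}

\section{Cosets and involutions}

Let $S$ be the group generated by $g$, $h$ and the letters of $\Gamma$, subject to \eqref{r1} and
\begin{equation}\label{scheme}
[g,uhu\iv]=1\qquad\text{for all reduced words $u$ in $L$.}
\end{equation}

A {\em right-angled Coxeter group} is defined by a graph. The generators are the vertices, and the relations say that they are involutions and that adjacent vertices commute. We use two standard facts.

\begin{itemize}
\item[(W1)] Given a set of vertices, killing all the other vertices is a retraction onto the subgroup generated by this set, and this subgroup is the right-angled Coxeter group of the induced subgraph. This is immediate from the presentation.
\item[(W2)] A non-empty product of generators that equals $1$ contains two occurrences of some generator such that every letter between them is adjacent to it in the graph. This is the right-angled case of Tits' solution of the word problem \cite[Theorem 3.4.2]{Da}.
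\end{itemize}

Let $W$ be the right-angled Coxeter group of the following bipartite graph. There is a vertex $g_{\gamma A}$ for each coset $\gamma A$ in $\Gamma$, and a vertex $h_{\gamma B}$ for each coset $\gamma B$. The vertices $g_{\gamma_1A}$ and $h_{\gamma_2B}$ are adjacent when $\gamma_1\iv\gamma_2\in ALB$. The group $\Gamma$ acts on this graph by left translations, and hence on $W$.

\begin{lm}\label{semi}
We have $S=W\rtimes\Gamma$, with $g_{\gamma A}=\gamma g\gamma\iv$ and $h_{\gamma B}=\gamma h\gamma\iv$.
\end{lm}

\begin{pf}
The relations of $S$ hold in $W\rtimes\Gamma$ for $g=g_A$ and $h=h_B$. Conversely, in $S$ the involutions $\gamma g\gamma\iv$ and $\gamma h\gamma\iv$ depend only on $\gamma A$ and $\gamma B$ respectively. If $p=\alpha u\beta$ with $\alpha\in A$, $u\in L$, $\beta\in B$, then in $S$
\begin{equation}\label{edge}
[g,php\iv]=\alpha\,[g,uhu\iv]\,\alpha\iv=1 .
\end{equation}
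So the relations of $W\rtimes\Gamma$ hold in $S$. The two resulting homomorphisms are mutually inverse.
\end{pf}

Let $w$ be a word of length $n$ in the generators of $S$. After replacing $g\iv,h\iv$ by $g,h$, it has the form $\gamma_0t_1\gamma_1\cdots t_j\gamma_j$, where $t_i\in\{g,h\}$ and the $\gamma_i$ are words in $\Gamma$. This is freely equal to
\begin{equation}\label{form}
(p_1t_1p_1\iv)\cdots(p_jt_jp_j\iv)\cdot p_{j+1},
\qquad p_i\equiv\gamma_0\cdots\gamma_{i-1}.
\end{equation}
Here $j\le n$ and $|p_i|\le n$, and each bracket represents a generator of $W$. Both of the next two lemmas are read off from this expression.

\begin{lm}\label{mass}
{\rm(a)} If a word $p$ in $\Gamma$ of length at most $n$ represents an element of $ALB$, then $[g,php\iv]$ has mass $O(n^2)$ in $S$.

{\rm(b)} The mass function of $S$ is $O(n^4)$.
\end{lm}

\begin{pf}
A trivial word of length $O(n)$ in $\Gamma$ has mass $O(n^2)$, because it becomes freely trivial once its letters are sorted by direct factors.

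(a) Let $\alpha,u,\beta$ be the words formed by the letters of $p$ that belong to $A$, $L$, $B$ respectively. Keeping only the letters of one of these three subgroups is a retraction of $\Gamma$ onto it which kills the other two. Since $p\in ALB$, it follows that $p=\alpha u\beta$ in $\Gamma$. Thus \eqref{edge} uses $O(n^2)$ relations \eqref{r1} and one relation \eqref{scheme} of length $O(n)$. This proves (a). In the same way $[g,p]$ has mass $O(n^2)$ if $p\in A$, and so does $[h,p]$ if $p\in B$.

(b) Let $w=1$ in $S$. By Lemma \ref{semi}, in \eqref{form} we have $p_{j+1}=1$ in $\Gamma$, which takes mass $O(n^2)$, and the product of the brackets is $1$ in $W$. By (W2), fewer than $n$ interchanges of adjacent generators bring two equal generators together, and these cancel. So $O(n^2)$ interchanges and cancellations remove all the brackets. An operation on the $i$-th and $i'$-th brackets has mass $O(n^2)$, by the previous paragraph applied to $p\equiv(p_i\iv p_{i'})^{\pm1}$.
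\end{pf}

\begin{lm}\label{K}
The subgroup $K$ of $S$ generated by $g$, $h$ and all $\hat c$ is undistorted. Writing $c$ for $\hat c$, it has the presentation
\begin{equation}\label{presK}
\langle L,g,h\mid g^2=h^2=1,\ \ [g,uhu\iv]=1\ \ (u\in R)\rangle .
\end{equation}
\end{lm}

\begin{pf}
Let $\hat L=\{\hat u:u\in L\}\cong L$, and let $W_0\le W$ be generated by the vertices $g_{\hat uA}$ and $h_{\hat uB}$, $u\in L$. Then $K=W_0\rtimes\hat L$. Since $A,B\le Q$,
\begin{equation}\label{coord}
\text{every element of $\hat uA$ or $\hat uB$ has $L$-coordinate $u$.}
\end{equation}
In particular the listed vertices are distinct. By Lemma \ref{coset}, $g_{\hat u_1A}$ is adjacent to $h_{\hat u_2B}$ exactly when $u_1\iv u_2\in R$. By (W1) this determines a presentation of $W_0$. The group $\hat L$ permutes the vertices of each of the two kinds simply transitively, so $W_0\rtimes\hat L$ has presentation \eqref{presK}.

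Now let $w$ represent an element of $K$. Then in \eqref{form} the product of the brackets lies in $W_0$, and $p_{j+1}\in\hat L$. By (W1) we may delete all brackets that are not among the generators of $W_0$. Let $u_i$ be the word $p_i$ with its $Q$-letters erased. By \eqref{coord} every remaining bracket equals $\hat u_it_i\hat u_i\iv$, and $p_{j+1}=\hat u_{j+1}$. Each $u_i$ is a prefix of the next, so the product telescopes. The result is obtained from $\gamma_0t_1\cdots t_j\gamma_j$ by erasing the $Q$-letters and some of the $t_i$, and replacing each $c$ by $\hat c$. Its length in the generators of $K$ is at most $|w|$.
\end{pf}

\begin{lm}\label{phi}
The subgroup $K_0$ generated by all $\hat c^{\,\tau}$, $\tau\in\{1,g,h,gh\}$, is undistorted in $S$. There is a homomorphism $\phi\colon K_0\to G$ with $\phi(\hat c)=\pi(c)$ and $\phi(\hat c^{\,\tau})=1$ for $\tau\ne1$.
\end{lm}

\begin{pf}
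Let $V_4=\{1,g,h,gh\}$ be the Klein four-group. Since $1\in R$, presentation \eqref{presK} shows that $K$ is the quotient of $L*V_4$ by the relators
\begin{equation}\label{four}
(uhu\iv g)^2=u\,(u^h)\iv\,u^{gh}\,(u^g)\iv,\qquad u\in R .
\end{equation}
They lie in the kernel of $L*V_4\to V_4$, which is the free product $L*L^g*L^h*L^{gh}$. Hence $K_0$ has index $4$ in $K$, and so it is undistorted. Moreover $K_0$ is the quotient of this free product by the relators \eqref{four} and their conjugates under $V_4$. Each of these has exactly one of its four syllables in the factor $L$, namely $u^{\pm1}$. Map $L$ to $G$ by $\pi$ and kill the other three factors. For $u=\Lambda(X)$ each of these relators goes to $v(X)^{\pm1}=1$, so the map descends to $K_0$.
\end{pf}

\section{The embedding of the group $F_m(\V)$}

Let $P$ be the finitely presented group defined by \eqref{r1}--\eqref{r3}.

\begin{lm}\label{P}
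The group $S$ is an undistorted subgroup of $P$. The area in $P$ of a word trivial in $S$ is at most a constant times its mass in $S$. The Dehn function of $P$ is $O(n^5)$.
\end{lm}

\begin{pf}
Relations \eqref{r2} define a direct product $E=E'\times E''$, where $E'$ is a copy of $L*\langle g\mid g^2\rangle$ and $E''$ is a copy of $L*\langle h\mid h^2\rangle$. Sorting letters shows that its Dehn function is $O(n^2)$. Killing $g'$ and $h''$ maps $E'$ and $E''$ onto $L$; let $D'$ and $D''$ be the kernels. Let $D\le E$ consist of the pairs whose two coordinates have the same image in $L$. Then
$$D=(D'\times D'')\rtimes\{u'u'':u\in L\}.$$

Let $Z\subset D$ consist of $g'$, $h''$ and all $c'c''$. Suppose that a word of length $n$ represents an element of $D$. Sort it into $w_1w_2$, with $w_1$ in $E'$ and $w_2$ in $E''$, and let $u\in L$ be the common image of $w_1$ and $w_2$. Replace each letter $c'$, $c$, $c''$ of the words $w_1$, $u$, $w_2$ by $c'c''$. This gives $Z$-words $U_1$, $U$, $U_2$ representing $(w_1,u)$, $(u,u)$, $(u,w_2)$. So $U_1U\iv U_2$ represents $(w_1,w_2)$, and its length is at most $2n$. Thus $Z$ generates $D$, and $D$ is undistorted in $E$.

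Erasing primes defines homomorphisms $E'\to S$ and $E''\to S$. The images of $D'$ and $D''$ are generated by the $L$-conjugates of $g$ and of $h$ respectively, so they commute by \eqref{scheme}. We get a homomorphism $D'\times D''\to S$, which turns conjugation by $u'u''$ into conjugation by $u$. It therefore extends to a homomorphism $D\to S$ with
$$c'c''\mapsto c,\qquad g'\mapsto g,\qquad h''\mapsto h.$$

For a relator $r$ from \eqref{scheme}, let $U_r$ be the $Z$-word obtained by reversing these three substitutions. It is the commutator of $g'$ with an element of $D''$. So it is trivial in $E$, with area $O(|r|^2)$, and $(*)$ holds. Apply Lemma \ref{rope} to $(M,N,J)=(E,D,S)$, with $\R_0$ given by \eqref{r1}, $\R_1$ given by \eqref{scheme}, and stable letter $e$. Then $M^*=P$, and the assertions follow in view of Lemma \ref{mass}(b).
\end{pf}

\begin{pf}[Proof of Theorem \ref{th1}]
We apply Lemma \ref{rope} to $(M,N,J)=(P,K_0,G)$. The generators $Z=\{\hat c^{\,\tau}\}$ and the homomorphism $\phi$ are those of Lemma \ref{phi}, the set $\R_0$ is empty, and $\R_1$ consists of the relators in \eqref{G}. The added relations are \eqref{r4}, so $M^*=H$. The subgroup $K_0$ is undistorted in $P$ by Lemmas \ref{phi} and \ref{P}.

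To check $(*)$, let $r\equiv v(X)$ and $u\equiv\Lambda(X)$, so that $|u|=|r|$. Put
$$U_r\equiv\hat u\,(\hat u^h)\iv\,\hat u^{gh}\,(\hat u^g)\iv,$$
where $\hat u^{\tau}$ is spelled in the generators $\hat c^{\,\tau}$. This $Z$-word has length $4|r|$, and $\phi(U_r)\equiv r$. Free cancellation and one use of $[g,h]=1$ turn it into $[g,\hat uh\hat u\iv]\iv$. By Lemmas \ref{coset} and \ref{mass}(a) it is trivial in $S$ with mass $O(|r|^2)$. By Lemma \ref{P} its area in $P$ is $O(|r|^2)$.

Hence $G$ is an undistorted subgroup of $H$, and the Dehn function of $H$ is at most
\begin{equation}\label{bound}
C\big(n^6+n\mu_G(Cn)\big)
\end{equation}
for some constant $C$, where $\mu_G$ is the mass function of \eqref{G}.

A word $w$ in $a_1,\dots,a_m$ that is trivial in $G$ is a law of $\V$, so it has an expression \eqref{verbal}. We may erase all other variables from this expression and reduce the $X_{ij}$. The relators used then have total length at most $\ell f(|w|)$. Hence $\mu_G(n)\le\ell^2f(n)^2$, and $n^6+nf(n)^2$ is an isoperimetric function of $H$.

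It remains to compare this with $n^2f(n^2)^2$. Apply \eqref{verbal} to a product of $j$ copies of $v$ in disjoint sets of variables. Each of the $j$ sets contributes a letter to one of the substituted words, since otherwise killing the variables outside that set would make $v$ freely trivial. So $f(j\ell)\ge j$, and $n^6=O(n^2f(n^2)^2)$. Also $f(Cn)\le f(n^2)$ for $n\ge C$. Therefore \eqref{bound} is $O(n^2f(n^2)^2)$.
\end{pf}

\section{The Baumslag--Solitar groups}

\begin{pf}[Proof of Theorem \ref{th2}]
Take $m=2$ and $v=[x_1^{x_2},x_3]$, but allow only tuples $X$ with $X_1,X_3\in\langle a_1\rangle$ and $X_2\in\langle a_2\rangle$. Accordingly, let $L_s$ be a copy of the cyclic group in which $y_s$ takes its values. Lemma \ref{coset} holds for these tuples with the same proof. The normal closure of $a_1$ in $G=BS_{q,1}$ is abelian, so all the words $v(X)$ are trivial in $G$. Present $G$ with $\R_1$ the set of these words and $\R_0=\{a_1^{a_2}a_1^{-q}\}$, and add this one relator to \eqref{r4}. The arguments leading to \eqref{bound} apply unchanged. So it suffices to show that $\mu_G(n)=O(n^4)$, which we do by a variant of the calculation in \cite[Section 7]{OS}.

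Put $z_i\equiv a_2^{-i}a_1a_2^i$. A trivial word of length $n$ has exponent sum $0$ in $a_2$. So a conjugate of it is freely equal to a product of at most $n$ factors $z_i^{\pm1}$ with $0\le i\le n$. The commutator $[z_i,z_j]$ is freely conjugate to the relator $v(a_1,a_2^{i-j},a_1)$, of length $O(n)$. Hence sorting the factors has mass $O(n^4)$. It yields $z_0^{e_0}\cdots z_n^{e_n}$ with $\sum|e_i|\le n$, and $\sum e_iq^i=0$ because $a_1$ has infinite order. Thus $q$ divides $e_0$, and at most $n$ uses of $\R_0$ replace $z_0^{e_0}$ by $z_1^{e_0/q}$ without increasing $\sum|e_i|$. Repeating this for $z_1,\dots,z_{n-1}$ leaves a power of $z_n$, whose exponent must be $0$. These steps add only $O(n^2)$ to the mass.
\end{pf}

\end{document}
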